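\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator*{\Res}{Res}
\def\ua{\uparrow}
\def\da{\downarrow}
\def\eps{\epsilon}
\def\bu{{\bf u}}
\def\bx{{\bf x}}
\def\by{{\bf y}}
\def\bl{{\boldsymbol\lambda}}
\def\bZ{\mathbb Z}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cO{\mathcal O}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\sS{\mathsf S}
\def\head#1{\medskip\noindent{\bf #1}\par\noindent}

\title{Finite size density matrix of the XXZ spin chain at $\Delta=-\frac12$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We compute every entry of the ground state density matrix of $k$ consecutive spins in a (twisted) periodic XXZ chain of any length $N\ge k$ at $\Delta=-\frac12$. The Emptiness Formation Probability, found by Cantini, is one of these entries. Our formula is a $k$-fold residue in which $N$ is only a parameter. From it we prove the conjectures of Nienhuis, Campostrini and Calabrese on the rationality in $N$, the denominator, the degree and the symmetry of the density matrix, and we extend them to twisted chains.
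\end{abstract}

\section{Introduction}

Correlation functions of an interacting spin chain are seldom known exactly at finite length. Razumov and Stroganov \cite{RS1,RS2} discovered that the XXZ chain at $\Delta=-\frac12$ is an exception, provided that it is periodic for odd length and suitably twisted for even length. Throughout the paper we write
\[
N=2n+\gamma,\quad \gamma\in\{0,1\},\qquad q=e^{2\pi i/3},\qquad \delta=q-q^{-1}.
\]
The odd chain has two ground states $\Psi^\pm$, of spin $S^z=\pm\frac12$, whose components we take to be nonnegative. The even chain has one ground state $\Psi^e$. All three are normalized to $1$.

Cantini \cite{Can} proved the formulas conjectured in \cite{RS1,RS2} for the Emptiness Formation Probability (EFP), the probability that $k$ given consecutive spins are up. For $\Psi^+$ and $\Psi^e$ his result can be written as
\begin{equation}\label{efp}
E_N(k)=\frac{A_k}{2^{k^2}}\prod_{|i|<k}\left(\frac{N+\gamma+2i}{N+i}\right)^{k-|i|},
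\end{equation}
where $A_k$ is the number of $k\times k$ alternating sign matrices.

\medskip

The EFP is a single entry of a $2^k\times2^k$ matrix, and our aim is to compute the whole matrix. For $\alpha,\beta\in\{\ua,\da\}^k$ let $O_{\alpha\beta}=|\beta\rangle\langle\alpha|$ act on the sites $1,\dots,k$, and put
\[
\rho^{\pm}_{\alpha\beta}=\langle\Psi^\pm|O_{\alpha\beta}|\Psi^\pm\rangle,\qquad
\rho^{e}_{\alpha\beta}=\langle\Psi^e|O_{\alpha\beta}|\Psi^e\rangle .
\]
We also treat the matrix that extends the pseudo-EFP of \cite{Can}, and the transitions between the two odd ground states:
\[
\rho^{\tilde e}_{\alpha\beta}=\frac{(\Psi^e)^tO_{\alpha\beta}\Psi^e}{(\Psi^e)^t\Psi^e},\qquad
\rho^{\times}_{\alpha\beta}=\frac{\langle\Psi^-|O_{\alpha\beta}|\Psi^+\rangle}{M_N},\qquad
M_N=\langle\Psi^-|\sigma_1^x|\Psi^+\rangle .
\]
Since $k=N$ is allowed, these quantities contain all equal-time correlation functions in all the ground states. A bar will denote the reversal of all spins, so that $\rho^-_{\alpha\beta}=\rho^+_{\bar\alpha\bar\beta}$.

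Nienhuis, Campostrini and Calabrese \cite{NCC} studied $\rho^\pm$ using the exact ground states for $N\le25$. They inferred that its entries are rational in $N$, guessed the denominator and the degree, and fitted the numerators for $k\le6$. They also observed a symmetry under $N\to-N$, and that no nonzero entry vanishes in the limit $N\to\infty$. We prove these general statements for every $k$. Let
\[
D_k(N)=\prod_{\substack{|i|<k\\ i\not\equiv\gamma \ ({\rm mod}\ 2)}}(N-i)^{k-|i|}.
\]
For odd chains this is $N^k\prod_{1\le j\le k/2}(N^2-4j^2)^{k-2j}$, of degree $\lceil k^2/2\rceil$. For even chains the degree is $\lfloor k^2/2\rfloor$.

\begin{theorem}\label{thm1}
Let $\mu\in\{+,-,e,\tilde e,\times\}$ and $\alpha,\beta\in\{\ua,\da\}^k$. There is a polynomial $P^\mu_{\alpha\beta}$, of degree at most $\deg D_k$, such that
\begin{equation}\label{main}
\rho^\mu_{\alpha\beta}=\frac{P^\mu_{\alpha\beta}(N)}{2^{k^2}D_k(N)}
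\end{equation}
for all $N\ge k$ of the relevant parity. Its coefficients lie in $\bZ$ for odd chains and in $\bZ[q]$ for even chains. For $\mu\in\{+,-,e\}$ we have in addition:
\begin{itemize}
\item[(i)] $\rho^\mu_{\alpha\beta}(-N)=\rho^\mu_{\bar\alpha\bar\beta}(N)$ as rational functions;
\item[(ii)] if $\alpha$ and $\beta$ have the same magnetization, then $\deg P^\mu_{\alpha\beta}=\deg D_k$.
\end{itemize}
\end{theorem}

The denominator is optimal. Indeed, the fraction (\ref{efp}) in lowest terms has exactly the polynomial denominator $D_k$, and the factor $2^{k^2}$ is needed whenever $A_k$ is odd.

\medskip

Theorem \ref{thm1} comes from an explicit formula. Let $p(\xi)=1-\xi+\xi^2$, and let $f_\pm(\xi)$ be the power series defined by
\begin{equation}\label{ric}
\xi(1-\xi)f'=f^2+\ell f-\frac{9N^2-\gamma^2}{36}\,p,\qquad f_\pm(0)=\pm\frac N2-\frac\gamma6,
\end{equation}
where $\ell=(1-2\xi)/3$ if $\gamma=1$ and $\ell=\xi(1-\xi)/(q+\xi)$ if $\gamma=0$. For a rational function $\varphi$ and a sign $\eps$ set
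\begin{equation}\label{Ldef}
\begin{gathered}
(\sS\varphi)(\xi)=-\frac1{(1-\xi)^3}\,\varphi\Big(\frac1{1-\xi}\Big),\\
\cL^\eps[\varphi]=-\eps\Res_{\xi=0}\big(f_{-\eps}\,\varphi+f_+\,\sS\varphi+f_-\,\sS^2\varphi\big).
\end{gathered}
\end{equation}
To $(\alpha,\beta)$ we attach a list $(\eps_1,j_1),\dots,(\eps_{k'},j_{k'})$. It consists of the pairs $(+,j)$ with $\beta_j=\ua$, by increasing $j$, followed by the pairs $(-,j)$ with $\alpha_j=\da$, by decreasing $j$. Spin conservation forces $\rho^\mu_{\alpha\beta}=0$ unless $k'=k-1$ (for $\mu=\times$) or $k'=k$ (in the other cases). We assume this from now on. Finally let
\begin{gather*}
\phi_{+,j}(t)=\frac{(-1)^{k-j}}{t^{k-j+1}(1-t)^k},\qquad
\phi_{-,j}(t)=\frac1{t^{k-j+1}(1-t)^j},\\
\chi^+=\chi^e=1,\qquad \chi^{\tilde e}(t)=\frac{1+qt}{1+q^{-1}t},\qquad \chi^\times(t)=p(t).
\end{gather*}

\begin{theorem}\label{thm2}
For $\mu\in\{+,e,\tilde e,\times\}$ and $N\ge k$,
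\begin{equation}\label{formula}
\rho^\mu_{\alpha\beta}=\frac1{N^{k'}}\,\cL^{\eps_1}_{t_1}\cdots\cL^{\eps_{k'}}_{t_{k'}}
\Big[\prod_{i<l}(t_l-t_i)(1-t_i+t_it_l)\prod_{i}\chi^\mu(t_i)\,\phi_{\eps_i,j_i}(t_i)\Big],
\end{equation}
where $\cL_{t_i}$ acts on the variable $t_i$. Moreover
\begin{equation}\label{MN}
M_N=\frac1N\prod_{j=1}^n\frac{3j+1}{3j-1}.
\end{equation}
\end{theorem}

Only the first $k$ coefficients of $f_\pm$ enter (\ref{formula}). For $k=2$ it reproduces (\ref{efp}) and gives
\[
\rho^+_{\ua\da,\da\ua}=\frac{5N^2+3}{16N^2},\qquad
\rho^e_{\ua\da,\da\ua}=\frac{5N^2-6\delta N-8}{16(N^2-1)} .
\]
The first value agrees with \cite{NCC}. For $k=3$ it gives $\rho^+_{\ua\ua\da,\da\ua\ua}\to41/512$ as $N\to\infty$, in agreement with \cite{SS}. Eq.(\ref{MN}) is Conjecture 7 of \cite{RS1}.

\medskip

Several related results are known. For the infinite chain, Kitanine, Maillet, Slavnov and Terras evaluated the EFP and a generating function for the $\sigma^z$ correlations \cite{KMST1,KMST2}. Sato and Shiroishi computed the density matrix for $k\le6$ \cite{SS}. At finite length, besides (\ref{efp}), one knows nearest neighbour correlations \cite{Str}, norms \cite{DZZ} and a boundary version of the EFP \cite{MHC}. For general $\Delta$ there is a multiple integral for the finite size density matrix \cite{DGHK}, which involves the solutions of auxiliary integral equations.

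\medskip

We use the algebraic Bethe ansatz instead of the qKZ equations of \cite{Can}. The starting point is the method of Kitanine, Maillet and Terras \cite{KMT}, combined with two known features of $\Delta=-\frac12$. Baxter's $Q$ polynomial is hypergeometric \cite{FSZ,Str}, and the scalar product of the ground state with an off-shell Bethe vector factorizes. The latter was found by Garbali \cite{Gar} for the twisted chain. We rederive it in the four cases we need, by the linear system argument of Belliard and Slavnov \cite{BS}. The new steps are to reduce all sums over Bethe roots to residues of the logarithmic derivative of $Q$, and to expand the result in minors of two Toeplitz matrices. This expansion controls both the poles in $N$ and the powers of $2$.

Romik \cite{Rom} has conjectured a similar rationality for connectivity probabilities at the boundary of the $O(1)$ loop model, and rationality was recently proved for nested arches \cite{ABC}. Those are different observables, and our theorems do not cover them.

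\medskip

Section \ref{sec2} contains the scalar products and the properties of the Bethe roots. In Section \ref{sec3} we introduce spectral parameters in the density matrix and prove Theorem \ref{thm2}. Theorem \ref{thm1} is proved in Section \ref{sec4}, with the help of a residue identity and a positivity bound established in Appendices \ref{appA} and \ref{appB}.

\section{XXZ spin chain at $\Delta=-\frac12$ and Bethe vectors}\label{sec2}

The hamiltonian acts on $(\mathbb C^2)^{\otimes N}$ by
\[
H=-\frac12\sum_{i=1}^N\Big(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\frac12\sigma_i^z\sigma_{i+1}^z\Big),
\]
with $\sigma^z_{N+1}=\sigma_1^z$ and $\sigma^\pm_{N+1}=\kappa^{\pm2}\sigma_1^\pm$. Here $\sigma^\pm=(\sigma^x\pm i\sigma^y)/2$, and $\kappa=1$ for odd $N$, $\kappa=-q$ for even $N$. The opposite twist $\kappa^{-1}$ is obtained by complex conjugation. In the basis $\ua\ua,\ua\da,\da\ua,\da\da$ let
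\[
R(u)=\begin{pmatrix}qu-q^{-1}&0&0&0\\0&u-1&\delta u&0\\0&\delta&u-1&0\\0&0&0&qu-q^{-1}\end{pmatrix}.
\]
The monodromy matrix and the transfer matrix are
\[
\cT(u)=\kappa^{\sigma_0^z}R_{0N}(u)\cdots R_{01}(u)=\begin{pmatrix}A(u)&B(u)\\C(u)&D(u)\end{pmatrix},\qquad T=A+D .
\]
We rely on three known facts.

\head{The ground state}
The lowest eigenvalue of $H$ is $-3N/4$. It is simple in each of the sectors $S^z=\pm\frac12$ (odd $N$) and $S^z=0$ (even $N$). The transfer matrix commutes with $H$, and in each of these sectors the ground state spans the space of solutions of
\begin{equation}\label{eig}
T(u)\Psi=\tau(u)\Psi\quad\text{for all }u,\qquad \tau(u)=(q-q^{-1}u)^N .
\end{equation}
See \cite{DZZ,RSZ,HL}, and \cite[Section 2]{MHC} for the statement in these conventions. Since $H$ is hermitian, $\langle\Psi|$ is a left eigenvector of $T(u)$ with the same eigenvalue. Spin reversal shows that all this also holds for the twist $\kappa^{-1}$, because $T$ depends on the two off-diagonal entries of $R$ only through their product.

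\head{Local operators}
The matrix $R(1)$ is $\delta$ times the permutation. Hence $\cT_{ab}(1)=|b\rangle\langle a|_1\,T(1)$, and $T(1)$ is $\delta^N$ times the twisted shift by one site. It follows, as in \cite{KMT}, that
\begin{equation}\label{inv}
\cT_{\alpha_1\beta_1}(1)\cdots\cT_{\alpha_k\beta_k}(1)=O_{\alpha\beta}\,T(1)^k\qquad(k\le N).
\end{equation}

\head{Action on Bethe vectors}
For $\bu=\{u_1,\dots,u_m\}$ let $|\bu\rangle=B(u_1)\cdots B(u_m)|\ua\cdots\ua\rangle$. This is a symmetric polynomial in $\bu$. Put
\begin{gather*}
U(x)=\prod_i(x-u_i),\qquad U_\eps(x)=\prod_i(q^{-\eps}x-q^\eps u_i),\\
a_+(x)=\kappa(qx-q^{-1})^N,\qquad a_-(x)=\kappa^{-1}(x-1)^N .
\end{gather*}
Given $y$, write $\bar\bu=\bu\cup\{y\}$, $\bar U(x)=(x-y)U(x)$ and $\Lambda_\eps=a_\eps U_\eps/\bar U'$. For generic parameters the standard action formulas \cite[Chapter VII]{KBI} read
\begin{equation}\label{action}
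\begin{gathered}
A(y)|\bu\rangle=\sum_{x\in\bar\bu}\Lambda_+(x)|\bar\bu\setminus x\rangle,\qquad
D(y)|\bu\rangle=\sum_{x\in\bar\bu}\Lambda_-(x)|\bar\bu\setminus x\rangle,\\
C(y)|\bu\rangle=\sum_{x\ne x'\in\bar\bu}\Lambda_+(x)\Lambda_-(x')\frac{x-x'}{q^{-1}x-qx'}\,|\bar\bu\setminus\{x,x'\}\rangle ,
\end{gathered}
\end{equation}
and $B(y)|\bu\rangle=|\bar\bu\rangle$.

\medskip

We will also use the following consequence of the Vandermonde determinant.
\begin{itemize}
\item[(V)] Let $E$ be a set of $s+1$ nonnegative integers and let $x_0\neq0$. The polynomials with exponents in $E$ that vanish to order at least $s$ at $x_0$ are the multiples of $\sum_{e\in E}(x/x_0)^e\big/\prod_{e'\in E\setminus e}(e-e')$. This polynomial vanishes to order exactly $s$.
\end{itemize}

\subsection{Scalar products}

To each $\mu$ we associate a covector $\langle\Phi^\mu|$, its number $m$ of down spins, and an exponent $r$:
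\[
\begin{array}{c|cccc}
\mu&+&e&\tilde e&\times\\ \hline
\langle\Phi^\mu|&\langle\Psi^+|&\langle\Psi^e|&(\Psi^e)^t&\langle\Psi^-|\\
m&n&n&n&n+1\\
r&2&2&1&1
\end{array}
\]
Let $h(u,v)=u^2+uv+v^2$ and $V(\bu)=\prod_{i<l}h(u_i,u_l)$.

\begin{proposition}\label{scalar}
There is a constant $C_\mu\ne0$ such that
\[
\langle\Phi^\mu|u_1,\dots,u_m\rangle=C_\mu\,V(\bu)\prod_{i=1}^mu_i^r .
\]
\end{proposition}

\begin{proof}
The covector $(\Psi^e)^t$ is the left ground state for the twist $\kappa^{-1}$. In the case $\tilde e$ we therefore replace $\kappa$ by $\kappa^{-1}$ in this proof, which only rescales $B$. In all four cases $\langle\Phi^\mu|$ is then a left eigenvector of $T(u)$ with eigenvalue $\tau(u)$, and $\kappa(-q)^Nq^m=-q^{-r}$. Since $a_\eps(x)=(\kappa(-q)^N)^\eps\tau(q^\eps x)$ and $U_\eps(x)=q^{\eps m}U(q^\eps x)$, we get
\begin{equation}\label{Lop}
a_\eps(x) U_\eps(x)=-q^{-\eps r}(\tau U)(q^\eps x),\qquad
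\tau U-a_+U_+-a_-U_-=3\,\Pi_r(\tau U),
\end{equation}
where $\Pi_r$ keeps the monomials whose exponent is congruent to $r$ modulo $3$.

Consider the linear map $U\mapsto\Pi_r(\tau U)$ on polynomials of degree at most $m$. The interval $[0,N+m]$ contains exactly $m$ integers congruent to $r$, and $N+1$ other integers. By (V) the kernel has dimension one. So the image is the whole span of $x^r,x^{r+3},\dots,x^{r+3m-3}$.

Write $G(\bu)=\langle\Phi^\mu|\bu\rangle$ and take $m+1$ distinct points $\bar\bu$. Pair $\langle\Phi^\mu|$ with $(\tau(y)-T(y))|\bar\bu\setminus y\rangle$, for $y\in\bar\bu$. By (\ref{action}) and (\ref{Lop}),
\[
\sum_{x\in\bar\bu}\frac{\Pi_r(\tau U)(x)}{\bar U'(x)}\,G(\bar\bu\setminus x)=0\qquad\text{for } U(x)=\frac{\bar U(x)}{x-y}.
\]
As $y$ runs through $\bar\bu$, these $U$ span the polynomials of degree at most $m$, so the identity holds for all such $U$. Regard the antisymmetric polynomial $\omega=G\prod_{i<l}(u_i-u_l)$ as an element of $\bigwedge^m\mathbb C[x]$. The identity says that $\Pi_r(\tau U)\wedge\omega=0$ for all $U$. Hence $\omega$ is a multiple of $x^r\wedge x^{r+3}\wedge\dots\wedge x^{r+3m-3}$, which is the stated formula.

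By (\ref{action}) and continuity, the span of all Bethe vectors is stable under the entries of $\cT$. By (\ref{inv}) with $k=N$ it is the whole Hilbert space. Thus $C_\mu\ne0$.
\end{proof}

\subsection{Bethe roots and Riccati equation}

Take $m=n$ and $r=2$, and let $Q$ span the kernel found above. Then
\[
F=\tau Q=\sum_{e\in E}b_ex^e,\qquad E=\{0\le e\le N+n:\ e\not\equiv2\ ({\rm mod}\ 3)\}.
\]
By (V) all $b_e$ are nonzero and $Q(q^{-1})\ne0$. So $Q$ has degree $n$ and $Q(0)\ne0$. We take $Q$ monic and call $\bl=\{\lambda_1,\dots,\lambda_n\}$ its roots. The two largest elements of $E$ are
\[
d=\frac{3N-\gamma}2,\qquad d'=\frac{3N+\gamma}{2}-2 .
\]
With $\theta=x\frac{d}{dx}$ and $c=b_0b_1$, we define
\[
Z=(1-x^3)\frac{\theta F}F+d\,x^3,\qquad \hat Q(x)=Q(qx)Q(q^{-1}x),\qquad w_\eps=\frac{a_\eps Q_\eps}Q .
\]

\begin{proposition}\label{roots}
The cubes $\lambda_i^3$ are distinct and different from $0$ and $1$. The vector $|\bl\rangle$ is a nonzero multiple of $\Psi^+$ for odd $N$, and of $\Psi^e$ for even $N$. Moreover
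\begin{equation}\label{wZ}
\frac{w_\eps(x)}{\hat Q(x)}=\frac{\eps}{\delta c\,x}\big(Z(x)-Z(q^{-\eps}x)\big),\qquad
\frac{\hat Q(1)}{\tau(1)}=\frac{\delta c}{3N},
\end{equation}
and
\begin{equation}\label{ricZ}
(1-x^3)\,\theta Z+Z^2-\big(1-(1+\gamma)x^3\big)Z=\frac{9N^2-\gamma^2}4\,x^3 .
\end{equation}
\end{proposition}

\begin{proof}
Split $F=F_0+F_1$ according to the exponents modulo $3$. The Wronskian
\[
F_0\,\theta F_1-F_1\,\theta F_0=F\,\theta F_1-F_1\,\theta F
\]
is $x$ times a polynomial in $x^3$. It has degree at most $d+d'=3N-2$, and it vanishes to order at least $N-1$ at $q^{-1}$. So it equals $cx(1-x^3)^{N-1}$, and
\begin{equation}\label{wr}
(\theta F)(x)\,F(q^{-\eps}x)-F(x)\,(\theta F)(q^{-\eps}x)=(1-q^{-\eps})\,c\,x(1-x^3)^{N-1}.
\end{equation}
If $F$ vanished at $1$ or at $q$, then for one choice of $\eps$ the left side would vanish to order $N$ at $q^{-1}$, which is impossible. Thus $\lambda_i^3\ne0,1$. Now (\ref{wr}) also excludes double roots and pairs of roots with ratio $q$. In particular $V(\bl)\neq0$, so $|\bl\rangle\ne0$ by Proposition \ref{scalar}. By (\ref{action}) and (\ref{Lop}) this vector solves (\ref{eig}), so it is the ground state.

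From the definition of $Z$ we read off
\begin{equation}\label{Zval}
Z(1)=Z(q)=\frac{3N-\gamma}2,\qquad Z(q^{-1})=\frac{-3N-\gamma}2 .
\end{equation}
Eq.(\ref{Lop}) and the identity $\tau(x)\tau(qx)\tau(q^{-1}x)=(1-x^3)^N$ give
\[
\frac{w_\eps(x)}{\hat Q(x)}=-q^\eps\frac{(1-x^3)^N}{F(x)F(q^{-\eps}x)} .
\]
Comparing with (\ref{wr}), and using $1-q^{-\eps}=-\eps q^\eps\delta$, we get the first equation in (\ref{wZ}). Summing it over $\eps$ at $x=1$ gives the second, because $w_++w_-=\tau$.

The polynomial $\theta(\theta-1)F-x^3(\theta-d)(\theta-d')F$ has exponents in the set $E\setminus\{0,1\}$, which has $N-1$ elements. It vanishes to order at least $N-1$ at $q^{-1}$, since the coefficient of $\theta^2F$ is $1-x^3$. By (V) it is zero. For $Y=(1-x^3)\theta F/F$ this equation becomes
\[
(1-x^3)\,\theta Y+Y^2+\big((3N+1)x^3-1\big)Y=dd'x^3(1-x^3).
\]
Substituting $Y=Z-d\,x^3$ gives (\ref{ricZ}).
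\end{proof}

The finite poles of $Z$ are the $\lambda_i$. Furthermore $Z(0)=0$, and $Z=O(x^{1+\gamma})$ at infinity because $d-d'=2-\gamma$.

\section{Density matrix with spectral parameters}\label{sec3}

For $\by=(y_1,\dots,y_k)$ define
\[
\cR^\mu_{\alpha\beta}(\by)=\frac{\langle\Phi^\mu|\cT_{\alpha_1\beta_1}(y_1)\cdots\cT_{\alpha_k\beta_k}(y_k)|\bl\rangle}{C_\mu V(\bl)\prod_i\lambda_i^r\ \prod_a\tau(y_a)} .
\]
Eq.(\ref{inv}) and Proposition \ref{scalar} give
\begin{equation}\label{Rrho}
\cR^\mu_{\alpha\beta}({\bf 1})=\big(\hat Q(1)/\tau(1)\big)^{k-k'}\rho^\mu_{\alpha\beta}.
\end{equation}
For $k'=k$ this holds because $C_\mu V(\bl)\prod_i\lambda_i^r=\langle\Phi^\mu|\bl\rangle$. For $\mu=\times$, $\cR^\times_{\alpha\beta}({\bf 1})$ equals $\rho^\times_{\alpha\beta}$ times a constant that does not depend on $k,\alpha,\beta$. The constant is found from the case $O_{\alpha\beta}=\sigma_1^-$, in which the only operator is $B(1)$.

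Let $\Gamma$ be a union of small positive circles around $1,\lambda_1,\dots,\lambda_n$.

\begin{proposition}\label{integral}
For $\by$ close to ${\bf 1}$,
\[
\cR^\mu_{\alpha\beta}(\by)=V(\by)\prod_{a=1}^k\frac{y_a^r\hat Q(y_a)}{\tau(y_a)}
\oint_{\Gamma^{k'}}\cH(\bx,\by)\prod_{i=1}^{k'}\frac{3x_i^{2-r}w_{\eps_i}(x_i)}{\hat Q(x_i)}\frac{dx_i}{2\pi {\rm i}},
\]
where
\[
\cH(\bx,\by)=\prod_{i<l}(x_i-x_l)(qx_i-q^{-1}x_l)\prod_i
\frac{\prod_{a>j_i}(q^{-\eps_i}x_i-q^{\eps_i}y_a)}{\prod_{a\ge j_i}(x_i-y_a)\prod_{a=1}^kh(x_i,y_a)} .
\]
\end{proposition}

\begin{proof}
By continuity we may take the $y_a$ distinct. The elements of $\bl\cup\by$ then have distinct cubes, and we can apply (\ref{action}) from right to left. The $j$-th operator adds $y_j$ to the parameters. It removes one parameter with weight $\Lambda_+$ if $\beta_j=\ua$, and one with weight $\Lambda_-$ if $\alpha_j=\da$. Call $x_i$ the parameter removed by the entry $(\eps_i,j_i)$ of the list.

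Just before step $j$ we have $U(x)=Q(x)\prod_{a>j}(x-y_a)\big/\prod_{l:\,j_l>j}(x-x_l)$. So the weight of $x_i$ is
\[
\Res_{x=x_i}\left[w_{\eps_i}(x)\frac{\prod_{a>j_i}(q^{-\eps_i}x-q^{\eps_i}y_a)}{\prod_{a\ge j_i}(x-y_a)}\right]
\prod_{l:\,j_l>j_i}\frac{x_i-x_l}{q^{-\eps_i}x_i-q^{\eps_i}x_l}.
\]
With our ordering of the list, these last products and the extra factors from the operators $C$ combine into $\prod_{i<l}(x_i-x_l)/(q^{-1}x_i-qx_l)$.

The final vector is $|\bl\cup\by\setminus\bx\rangle$, and we evaluate its scalar product by Proposition \ref{scalar}. Since $\prod_ih(x,\lambda_i)=\hat Q(x)$ and $h(x,x)=3x^2$,
\[
V(\bl\cup\by\setminus\bx)=V(\bl)V(\by)V(\bx)\prod_a\hat Q(y_a)\prod_i\frac{3x_i^2}{\hat Q(x_i)\prod_ah(x_i,y_a)} .
\]
The factorization $h(x_i,x_l)=(q^{-1}x_i-qx_l)(qx_i-q^{-1}x_l)$ shows that $V(\bx)$ cancels all denominators coupling two variables. What remains is the sum of the residues of the stated integrand inside $\Gamma$. The residues with two equal $x_i$ vanish because of the factors $x_i-x_l$.
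\end{proof}

\subsection{Homogeneous limit}

Setting $\by={\bf 1}$ and using (\ref{wZ}) and (\ref{Rrho}), we obtain
\begin{equation}\label{xform}
\rho^\mu_{\alpha\beta}=\frac{3^{\binom k2}}{N^{k'}}\,\cN^{\eps_1}_{x_1}\cdots\cN^{\eps_{k'}}_{x_{k'}}\Big[\cH(\bx,{\bf 1})\prod_ix_i^{1-r}\Big],
\end{equation}
where
\[
\cN^\eps[\varphi]=\eps\oint_\Gamma\big(Z(x)-Z(q^{-\eps}x)\big)\varphi(x)\frac{dx}{2\pi {\rm i}} .
\]

\head{Elimination of the Bethe roots}
The function in brackets in (\ref{xform}) is a finite sum of products of one-variable functions $\varphi$. Each $\varphi$ has poles of order at most $k$ at $1,q,q^{-1}$, at most a simple pole at $0$, and no other finite pole. At infinity $\varphi=O(x^{2k'-2k-2-r})$. In all four cases $Z\varphi$ is therefore regular at $0$ and $O(x^{-2})$ at infinity. So the integral of $Z\varphi$ over $\Gamma$ is minus the sum of its residues at $q$ and $q^{-1}$. The term $Z(q^{-\eps}x)\varphi(x)$ has no pole at the $\lambda_i$, and contributes only its residue at $1$.

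It remains to find the expansions of $Z$ at the cube roots of unity. Eq.(\ref{ricZ}) involves only $X=x^3$, as $\theta=3X\frac d{dX}$. Treating $N$ as an indeterminate, it has two solutions $Z_\pm\in\mathbb Q(N)[[X-1]]$, with constant terms $(\pm3N-\gamma)/2$. They are exchanged by $N\to-N$. In the recursion for the coefficients, that of $(X-1)^s$ appears multiplied by $3(\pm N-s)$. For an integer $N\ge k$, the coefficients of order at most $k-1$ are thus determined by the constant term. By (\ref{Zval}), $Z$ agrees to that order with $Z_+$ at $x=1$ and $x=q$, and with $Z_-$ at $x=q^{-1}$. Hence
\begin{equation}\label{Nres}
\cN^\eps[\varphi]=-\eps\Big(\Res_{x=1}Z_{-\eps}\varphi+\Res_{x=q}Z_+\varphi+\Res_{x=q^{-1}}Z_-\varphi\Big).
\end{equation}

\head{Proof of eq.(\ref{formula})}
Let $g(t)=1+q^{-1}t$ and $\bar g(t)=1+qt$, so that $g\bar g=p$, and substitute $x=\bar g/g$. The points $x=1,q,q^{-1}$ become $t=0,1,\infty$, and
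\begin{gather*}
x-1=\frac{\delta t}g,\qquad qx-q^{-1}=\frac{\delta(1-t)}g,\qquad q^{-1}x-q=-\frac\delta g,\qquad \frac{dx}x=\frac{\delta\,dt}p,\\
(x_i-x_l)(qx_i-q^{-1}x_l)=\frac{3(t_l-t_i)(1-t_i+t_it_l)}{g(t_i)^2g(t_l)^2}.
\end{gather*}
The one-variable factor of $\cH(\bx,{\bf 1})$ becomes $\delta^{-1}3^{-k}g^{2k+1}\phi_{\eps,j}$. So, apart from the polynomial in (\ref{formula}) and a global factor $3^{\binom{k'}2}$, each variable carries
\[
3^{1-k}\cdot\frac{g^3Z_\pm}{3p}\cdot g^{2(k-k')}x^{2-r}\cdot\phi_{\eps,j}\,dt .
\]
The third factor is $\chi^\mu$. The powers of $3$ cancel, since $\binom k2+\binom{k'}2=k'(k-1)$ for $k'=k$ and for $k'=k-1$.

Near $t=0$ put $f_\pm=g^3Z_\pm/(3p)$. Since $1-x^3=-3\delta t(1-t)/g^3$, eq.(\ref{ricZ}) turns into (\ref{ric}) with
\[
\ell=t(1-t)\Big(\frac{3g'}g-\frac{p'}p\Big)-\frac{g^3-(1+\gamma)\bar g^3}{3p}=\frac{t(1-t)}{q+t}+\gamma\,\frac{\bar g^2}{3g}.
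\]
For $\gamma=1$ this simplifies to $(1-2t)/3$, as required.

The substitution $t=1/(1-\xi)$ multiplies $x$ by $q$, so it preserves $X$. It multiplies $g^3/p$ by $-1/(1-\xi)$, and $dt=d\xi/(1-\xi)^2$. Hence it transforms the residue at $t=1$ into $\Res_{\xi=0}f_+\sS\varphi$. Applied twice, it transforms the residue at $t=\infty$ into $\Res_{\xi=0}f_-\sS^2\varphi$. Thus (\ref{Nres}) becomes (\ref{Ldef}), and (\ref{formula}) follows.

\head{Proof of eq.(\ref{MN})}
Let $N$ be odd. By (\ref{inv}), $B(1)^m|\ua\cdots\ua\rangle=\tau(1)^m|\da^m\ua^{N-m}\rangle$. Spin reversal and translation invariance give $\langle\Psi^-|\da^{n+1}\ua^n\rangle=\langle\Psi^+|\da^n\ua^{n+1}\rangle$. Proposition \ref{scalar} at $\bu={\bf 1}$ then yields $C_\times/C_+=3^{-n}\tau(1)$. Consequently
\[
M_N=\frac{\langle\Psi^-|B(1)|\bl\rangle}{\tau(1)\langle\Psi^+|\bl\rangle}=\frac{\hat Q(1)}{3^n\prod_i\lambda_i}.
\]
We have $|\hat Q(1)|=3^n|b_0b_1|/N$ by (\ref{wZ}), and $|b_0|=\prod_i|\lambda_i|$. As $M_N\ge0$, it equals $|b_1|/N$. Finally $|b_d|=1$ and $E=\{0,1,3,4,\dots,3n,3n+1\}$, so (V) gives
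\[
|b_1|=\frac{\prod_{e\ne d}(d-e)}{\prod_{e\ne1}|e-1|}=\prod_{j=1}^n\frac{3j(3j+1)}{(3j-1)3j}.
\]
This completes the proof of Theorem \ref{thm2}.

\section{Dependence on the length}\label{sec4}

From now on $N$ is an indeterminate and $\rho^\mu_{\alpha\beta}$ denotes the rational function (\ref{formula}). It is enough to consider $\mu\in\{+,e,\tilde e,\times\}$. Write $f_+=\sum_sf_s\xi^s$, and similarly for $\ell$ and $p$. For $s\ge1$, eq.(\ref{ric}) reads
\begin{equation}\label{rec}
(s-N)f_s=(s-1)f_{s-1}+\sum_{i=1}^{s-1}f_if_{s-i}+\sum_{i=1}^s\ell_if_{s-i}-\frac{9N^2-\gamma^2}{36}\,p_s .
\end{equation}
The series $f_-$ is obtained by $N\to-N$. Already the $f_s$ can have multiple poles in $N$, so the denominator $D_k$ is the result of cancellations. We first make these cancellations visible.

For a power series $v=\sum v_s\xi^s$, with $v_s=0$ for $s<0$, let
\[
\cK[v]=(v_{a-b})_{0\le a,b<k},\qquad \cD^{(m)}_\nu[v]=\det(v_{\nu_i-i+j})_{1\le i,j\le m}.
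\]
We write $\nu\subset(k-m)^m$ if the partition $\nu$ has at most $m$ parts, each at most $k-m$. In this case $\cD^{(m)}_\nu[v]$ is a minor of $\cK[v]$, with rows $\nu_i+m-i$ and columns $m-j$.

\begin{proposition}\label{minors}
The function $N^{k'}\rho^\mu_{\alpha\beta}$ is a linear combination, with constant coefficients in $\bZ[q]$, of products
\[
\cD^{(m_+)}_{\nu_+}[f_+]\ \cD^{(m_-)}_{\nu_-}[f_-],\qquad m_++m_-=k',\quad \nu_\pm\subset(k-m_\pm)^{m_\pm}.
\]
\end{proposition}

\begin{proof}
Expand (\ref{formula}) by choosing a power $\sS^{a_i}$ in each $\cL^{\eps_i}$. The values $a_i=0,1,2$ correspond to $t_i=\xi_i$, $1/(1-\xi_i)$, $1-1/\xi_i$. The following table gives the series attached to $\xi_i$ and an interval of integers $I_i$, with $j=j_i$:
\[
\begin{array}{c|ccc}
&a_i=0&a_i=1&a_i=2\\ \hline
\eps_i=+&f_-,\ [j,k]&f_+,\ [1,k]&f_-,\ [1,j]\\
\eps_i=-&f_+,\ [j,k]&f_+,\ [1,j]&f_-,\ [1,k]
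\end{array}
\]
Apart from these series, the integrand is $\prod_i\xi_i^{-|I_i|}$ times a power series over $\bZ[q]$. For $a_i=0,1$ this is read from $\phi_{\eps,j}$. For $a_i=2$, the operator $\sS^2$ contributes $\xi_i^{-3}$, and the two-variable factors together with $\chi^\mu$ contribute $\xi_i^{-2(k-1)}$. The function $\phi_{\eps,j}$ contributes $\xi_i^{2k-j+1}$ if $\eps=+$ and $\xi_i^{k+1}$ if $\eps=-$. This gives the orders $j$ and $k$.

For $i<l$, the numerator of $(t_l-t_i)(1-t_i+t_it_l)$ is divisible by $\xi_i-\xi_l$ unless $a_l\equiv a_i+1$ modulo $3$. Suppose that this exception occurs for two variables attached to the same series.
\begin{itemize}
\item If the series is $f_+$, then $(a_i,a_l)=(0,1)$ and $\eps_i=-$. The ordering of the list gives $\eps_l=-$ and $j_l<j_i$.
\item If the series is $f_-$, then $(a_i,a_l)=(2,0)$ and $\eps_l=+$. The ordering gives $\eps_i=+$ and $j_i<j_l$.
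\end{itemize}
In both cases $I_i\cap I_l=\emptyset$. Hence, within each of the two groups of variables, the factor $\xi_i-\xi_l$ is present whenever the intervals meet. We conclude by applying Proposition \ref{lemma} of Appendix \ref{appA} to each group.
\end{proof}

\subsection{Proofs of the conjectures}

\head{Poles}
By (\ref{rec}), the coefficients of $f_+$ can have poles only at positive integers, and those of $f_-$ only at negative integers. Let $N_0$ be an integer.

If $N_0=0$, the series $f_\pm$ are regular, so $\rho^\mu_{\alpha\beta}$ has a pole of order at most $k$. For $\gamma=0$, eq.(\ref{rec}) shows moreover that all their coefficients vanish at $N=0$. The factor $N^{-k'}$ is then cancelled and there is no pole.

Let $N_0>0$ and $N_0\equiv\gamma$ modulo $2$. For the chain of length $N_0$, the expansion of $g^3Z/(3p)$ at $t=0$ is a power series solution of (\ref{ric}) with constant term $f_+(0)$. Hence the right side of (\ref{rec}) for $s=N_0$ vanishes at $N=N_0$. So $f_{N_0}$, and with it every $f_s$, is regular at $N_0$.

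Let $N_0>0$ and $N_0\not\equiv\gamma$. The series $v=1/(f_+-f_-)$ has $v_0=1/N$, and by (\ref{ric}) it satisfies the linear equation
\[
\xi(1-\xi)v'=-1-(2f_-+\ell)\,v .
\]
Here $f_-$ is regular at $N_0$, and $2f_-+\ell$ has constant term $-N$. Thus $(s-N)v_s$ is a linear combination of $v_0,\dots,v_{s-1}$ with coefficients regular at $N_0$. It follows that $v_s$ is regular for $s<N_0$ and has at most a simple pole for $s\ge N_0$. So $\cK[v]$ has at most a simple pole, with a residue of rank at most $\max(k-N_0,0)$. Every minor of $\cK[v]$ then has a pole of order at most $\max(k-N_0,0)$.

Now $\cK[f_+]=\cK[f_-]+\cK[v]^{-1}$. A minor of this sum is a signed sum of products of a minor of $\cK[f_-]$ and a minor of $\cK[v]^{-1}$. By Jacobi's identity, the latter is a minor of $\cK[v]$ divided by $\pm\det\cK[v]=\pm N^{-k}$. By Proposition \ref{minors}, the pole of $\rho^\mu_{\alpha\beta}$ at $N_0$ has order at most $\max(k-N_0,0)$.

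For $N_0<0$ the same arguments apply with $f_+$ and $f_-$ exchanged. We have shown that $P^\mu_{\alpha\beta}=2^{k^2}D_k\,\rho^\mu_{\alpha\beta}$ is a polynomial.

\head{Integrality}
Let $\cO$ be the ring obtained from $\bZ[q][N]$ by inverting all $N-s$ with $s\in\bZ$. We will show that
\begin{equation}\label{two}
2^{k^2}\rho^\mu_{\alpha\beta}\in\cO[\tfrac13],\qquad \rho^\mu_{\alpha\beta}\in\cO[\tfrac12].
\end{equation}
Since the $N-s$ are monic, the coefficients of $P^\mu_{\alpha\beta}$ then lie in $\bZ[q,\frac13]\cap\bZ[q,\frac12]=\bZ[q]$. For odd chains (\ref{formula}) is defined over $\mathbb Q$, so they lie in $\bZ$.

By induction from (\ref{rec}), $2f_0$ and $4^sf_s$ for $s\ge1$ belong to $\cO[\frac13]$, and likewise for $f_-$. Take a monomial $\prod_if_{\nu_i-i+\pi(i)}$ in $\cD^{(m)}_\nu[f_\pm]$, where $\pi$ is a permutation, and let $z$ be the number of its factors $f_0$. Multiplication by $2^{2|\nu|+z}$ brings it into $\cO[\frac13]$. A factor $f_0$ in row $i$ requires $\nu_i<i$. If $i\le k-m$, this row of $\nu$ is therefore shorter than $k-m$. Hence
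\[
z\le m(k-m)-|\nu|+\max(0,2m-k),
\]
and so $2|\nu|+z\le 2m(k-m)+\max(0,2m-k)$.

Put $e_\pm=2m_\pm-k$. For a product in Proposition \ref{minors}, the required exponent of $2$ is at most
\[
k^2-\tfrac12(e_+^2+e_-^2)+\max(0,e_+)+\max(0,e_-).
\]
Since $e_++e_-\le0$, if one of the two integers is positive then the other is negative and at least as large in absolute value. So this expression is at most $k^2$, which proves the first half of (\ref{two}).

For $\gamma=0$ the second half is clear, because (\ref{rec}) has no $3$ in its denominators. For $\gamma=1$ write $f_\pm=\eta_\pm+(2\xi-1)/6$. Then
\[
\xi(1-\xi)\eta_\pm'=\eta_\pm^2-\tfrac14\big(N^2p+\xi(1-\xi)\big),\qquad\eta_\pm(0)=\pm\tfrac N2,
\]
so $\eta_\pm\in\cO[\frac12][[\xi]]$. Let $\varphi\in\bZ[t,t^{-1},(1-t)^{-1}]$. The linear term contributes to $-\eps\cL^\eps[\varphi]$ the quantity
\[
\Res_{t=0}\frac{2t-1}6\varphi+\Res_{t=1}\frac{2-t}6\varphi-\Res_{t=\infty}\frac{1+t}6\varphi
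=\frac12\Res_{t=1}(1-t)\varphi-\frac12\Res_{t=\infty}t\varphi .
\]
The equality is the residue theorem for $(2t-1)\varphi/6$. Thus $\cL^\eps[\varphi]\in\cO[\frac12]$, and (\ref{two}) follows from (\ref{formula}).

\head{Degree}
By induction, (\ref{rec}) gives $f_s=O(N)$ as $N\to\infty$. Hence (\ref{formula}) is bounded, and $\deg P^\mu_{\alpha\beta}\le\deg D_k$. Dividing (\ref{ric}) by $N^2$ shows that $f_\pm/N\to\pm\frac12\sqrt p$ coefficient by coefficient, for both values of $\gamma$. So $\rho^+_{\alpha\beta}$ and $\rho^e_{\alpha\beta}$ have the same limit. Proposition \ref{positive} of Appendix \ref{appB} shows that this limit is positive when $\alpha$ and $\beta$ have the same magnetization. This proves (ii).

\head{Symmetry under $N\to-N$}
Let $\mu\in\{+,e\}$, so that $k'=k$. In (\ref{xform}) and (\ref{Nres}) replace $q$ by $q^{-1}$ and $N$ by $-N$. The series $Z_\pm$ have rational coefficients and are exchanged, so $\cN^\eps$ becomes $-\cN^{-\eps}$. These $k$ signs cancel the sign of $N^{-k}$. The function $\cH(\bx,{\bf 1})$ becomes the same function for the reversed list with all $\eps_i$ changed in sign. This is the list of $(\bar\beta,\bar\alpha)$. On the other hand $\rho^\mu$ is hermitian, so $q\to q^{-1}$ turns $\rho^\mu_{\alpha\beta}$ into $\rho^\mu_{\beta\alpha}$. Therefore $\rho^\mu_{\beta\alpha}(-N)=\rho^\mu_{\bar\beta\bar\alpha}(N)$, which is (i). The proof of Theorem \ref{thm1} is complete.

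\appendix

\section{A residue evaluation}\label{appA}

Here $\Res$ is the coefficient of $\xi_1^{-1}\cdots\xi_m^{-1}$, and $s_\nu$ is the Schur polynomial in $\xi_1,\dots,\xi_m$.

\begin{proposition}\label{lemma}
Let $m\le k$, let $I_1,\dots,I_m$ be subsets of $\{1,\dots,k\}$, and put
\[
G=\prod_{\substack{i<l\\ I_i\cap I_l\ne\emptyset}}(\xi_i-\xi_l)\ \prod_i\xi_i^{-|I_i|}.
\]
For all power series $\varphi(\xi_1,\dots,\xi_m)$ and $v(\xi)$,
\[
\Res\Big(G\varphi\prod_iv(\xi_i)\Big)=\sum_{\nu\subset(k-m)^m}\Res(G\varphi s_\nu)\ \cD^{(m)}_\nu[v].
\]
\end{proposition}

\begin{proof}
The Cauchy--Binet formula for $\det(\xi_i^{m-j}v(\xi_i))$ gives $\prod_iv(\xi_i)=\sum_\nu s_\nu\,\cD_\nu^{(m)}[v]$, summed over the partitions with at most $m$ parts. It remains to show that $\Res(G\varphi s_\nu)=0$ when $\nu_1>k-m$. We may assume that $\varphi$ is a polynomial.

We deform with parameters $z_1,\dots,z_k$. In $G$, replace $\xi_i^{|I_i|}$ by $\prod_{a\in I_i}(\xi_i-z_a)$. In the formula $s_\nu=\det(\xi_i^{\nu_j+m-j})/\prod_{i<l}(\xi_i-\xi_l)$, replace the first column by
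\[
\xi_i^{\nu_1+m-1-k}\prod_{a=1}^k(\xi_i-z_a).
\]
The exponent is nonnegative, so the deformed $s_\nu$ is still a polynomial. The integral of the deformed $G\varphi s_\nu$ over large circles is continuous in the $z_a$. At $z=0$ it is the residue we want.

For distinct $z_a$ it is a sum of simple residues at the points $\xi_i=z_{a_i}$, with $a_i\in I_i$. If $a_i=a_l$ for some $i<l$, then $I_i$ meets $I_l$ and the numerator of $G$ vanishes. If the $a_i$ are distinct, the deformed $s_\nu$ vanishes, because its first column is zero. So the integral is zero.
\end{proof}

\section{Positivity in the thermodynamic limit}\label{appB}

The limits $\rho_{\alpha\beta}(\infty)=\lim_{N\to\infty}\rho^+_{\alpha\beta}$ exist, since (\ref{formula}) is a bounded rational function of $N$.

\begin{proposition}\label{positive}
If $\beta,\beta'\in\{\ua,\da\}^k$ have the same magnetization, then $\rho_{\beta\beta'}(\infty)>0$.
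\end{proposition}

\begin{proof}
Consider a window of $K=3k+1$ sites. By (\ref{efp}), two given neighbouring spins are in the state $\ua\da$ with limiting probability $\frac12-\frac18=\frac38$. The mean number of such pairs in the window tends to $9k/8$. Hence some $\alpha\in\{\ua,\da\}^K$ with at least $k$ spins of each kind has $\rho_{\alpha\alpha}(\infty)>0$. We can append a common word to $\beta$ and $\beta'$ so that both have length $K$ and the magnetization of $\alpha$. The components of $\Psi^+$ are nonnegative, so this does not increase $\rho^+_{\beta\beta'}$. We keep the names $\beta,\beta'$ for the extended words.

For large odd $N$ write $H+3N/4=H_{\rm in}+H_\partial+H_{\rm out}$. The three terms contain the bonds inside the window, the two bonds leaving it, and everything else. All their off-diagonal entries are nonpositive, and the diagonal entries of $H_\partial$ are at most $\frac12$. Therefore, entry by entry and for $s>0$,
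\[
e^{-s(H+3N/4)}\ge e^{-s/2}\,e^{-sH_{\rm in}}\otimes e^{-sH_{\rm out}} .
\]
Write $\Psi^+=\sum_\sigma|\sigma\rangle\otimes\psi_\sigma$, where $\sigma$ runs over the configurations of the window. The left side fixes $\Psi^+$, so componentwise
\[
\psi_\beta\ge e^{-s/2}\,(e^{-sH_{\rm in}})_{\beta\alpha}\ e^{-sH_{\rm out}}\psi_\alpha ,
\]
and likewise for $\beta'$. The entries $(e^{-sH_{\rm in}})_{\beta\alpha}$ and $(e^{-sH_{\rm in}})_{\beta'\alpha}$ do not depend on $N$. They are positive, because exchanges of neighbouring spins connect all words of a given magnetization. Thus
\[
\rho^+_{\beta\beta'}=\langle\psi_{\beta'}|\psi_\beta\rangle\ge c(s)\,\|e^{-sH_{\rm out}}\psi_\alpha\|^2,
\]
with $c(s)>0$ independent of $N$.

The norm $C=\|H_{\rm in}+H_\partial\|$ is also independent of $N$. Since $\Psi^+$ is a ground state, $H_{\rm out}\ge-C$ as an operator and $\|H_{\rm out}\Psi^+\|\le C$. Hence $\|e^{-sH_{\rm out}}\Psi^+-\Psi^+\|\le sCe^{sC}$, and
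\[
\|e^{-sH_{\rm out}}\psi_\alpha\|\ge\sqrt{\rho^+_{\alpha\alpha}}-sCe^{sC}.
\]
For a small fixed $s$ the right side has a positive limit as $N\to\infty$.
\end{proof}

\end{document}
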